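# A short proof of well-posedness for the multiphase Muskat problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bierler and Matioc proved that the two-dimensional three-phase Muskat problem with equal viscosities is well posed in $H^r$, $3/2<r<2$, with instant smoothing and a continuation criterion. We give a short self-contained proof. Solutions of any size are obtained by Picard iteration around a constant-coefficient Poisson semigroup. The only estimates made on the contour integrals are $L^2$ estimates for the linearization, and translation invariance supplies the fractional estimates. The argument covers any number of interfaces and gives analyticity.

## 1. Introduction

### The theorem

Fix heights $d_1>\dots>d_n$ and constants $\sigma_1,\dots,\sigma_n>0$, which are proportional to the density jumps. The unknown $X=(f_1,\dots,f_n)$ describes the interfaces $\Gamma_j=\{y=d_j+f_j(x)\}$. Put
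$$D_{jk}(x,s)=d_j+f_j(x)-d_k-f_k(x-s).$$
The multiphase Muskat problem is
$$\partial_tX=\Phi(X),\qquad \Phi_j(X)(x)=-\sum_{k=1}^n\frac{\sigma_k}{\pi}\,\mathrm{PV}\!\int_{\mathbb R}\frac{s+f_j'(x)D_{jk}}{s^2+D_{jk}^2}\,f_k'(x-s)\,ds. \tag{1}$$
Here PV is the limit, as $\ell\to0$, of the integral over $\ell<|s|<1/\ell$.

Let $\mathcal O_r$ be the open set of real $X\in H^r(\mathbb R)^n$ with $d_1+f_1>\dots>d_n+f_n$. A *solution* on an interval $I$ is a function $X\in C(I,\mathcal O_r)\cap C^1(I,H^{r-1})$ satisfying (1).

**Theorem.** *Let $3/2<r<2$ and $X_0\in\mathcal O_r$. There is a unique maximal solution $X$ with $X(0)=X_0$. It is defined on $[0,T^+)$, where $0<T^+\le\infty$, and it has the following properties.*

*(i) For each $T<T^+$, all data in a neighbourhood of $X_0$ in $\mathcal O_r$ have solutions on $[0,T]$. The map from data to solutions in $C([0,T],H^r)$ is real-analytic, and in particular continuous.*

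*(ii) $X$ is real-analytic on $(0,T^+)\times\mathbb R$. It is also real-analytic as a map $(0,T^+)\to H^k$ for every $k\in\mathbb N$.*

*(iii) If $T^+<\infty$, then*
$$\sup_{t<T^+}\|X(t)\|_{H^r}=\infty\qquad\text{or}\qquad\liminf_{t\to T^+}\ \min_{j<n}\operatorname{dist}(\Gamma_j(t),\Gamma_{j+1}(t))=0 .$$

Take $n=2$, $(d_1,d_2)=(c_\infty,0)$ and $\sigma_k=-\Theta_k$ in the notation of Bierler and Matioc. Then this is their main theorem [6, Theorem 1.2], with continuity in (i) and smoothness in (ii) improved to analyticity. Like that theorem, it is a statement about (1). We do not revisit the derivation of (1) from Darcy's law or the separate proposition on squirt singularities in [6].

### Earlier results and proofs

Córdoba and Gancedo [12] solved the three-dimensional multiphase problem in $H^k$, $k\ge4$. The result of [6] was extended to unequal viscosities in [7]. Later work treats thin layers [10] and the decay of small solutions with $n$ interfaces [18].

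The proof in [6] imports Sobolev bounds and smoothness for a family of multilinear singular integrals, whose theory starts from Murai's theorem (see [1, 16]). It then builds a differential calculus for four families of coupling operators. It proves that the linearization generates an analytic semigroup by localization and the method of continuity. Finally, it applies Lunardi's theory of fully nonlinear parabolic equations [15].

For a single interface there are several other proofs.

- Matioc [16] uses Murai's theorem and Amann's quasilinear theory, and obtains analyticity.
- Nguyen and Pausader [17] use paradifferential calculus.
- Alazard and Lazar [3] give the most elementary proof known to me in this range of $r$. It is an energy method based on an explicit paralinearization. It needs a refined Kato–Ponce inequality, a composition estimate and a commutator estimate for the Hilbert transform. The last two are proved by Littlewood–Paley theory.
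- Critical spaces are reached in [2, 4, 11]. The most recent of these, [2], again uses multilinear singular integrals, localization and [15].

### What is new

The contribution is the proof, which uses none of the machinery just listed. We add a large constant multiple of $\Lambda=|\partial_x|$ to both sides of (1):
$$(\partial_t+m\Lambda)X=m\Lambda X+\Phi(X).$$
Near any datum, and for some $\kappa<1$, we prove
$$\|m\Lambda X+\Phi(X)\|_{H^{r-1/2}}\le\kappa\,m\|\Lambda^{r+1/2}X\|_{L^2}+C .$$
The operator $m\Lambda(\partial_t+m\Lambda)^{-1}$ has norm at most $1$ on $L^2_{t,x}$. Hence the Picard map sends a ball strictly into itself. Since that map is holomorphic, Schwarz's lemma makes the iteration converge.

We therefore never solve a linear equation with variable coefficients. We also need no regularized equation, no difference estimate in the top norm and no higher-order estimate. The outside tools are Plancherel's theorem, the Sobolev, Hölder, Minkowski and Gronwall inequalities, and the basic facts about holomorphic maps between Banach spaces.

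Several ideas are borrowed. For one interface, the form (5) of the equation is well known (see [8]), and the splitting (7) is analogous to that of [3]. The passage from coercivity to a constant $\kappa<1$ is the device of Zarantonello [19] and Campanato [9]. Lemma 2 is the Earle–Hamilton theorem [13] for a ball. The parameters $\lambda,\mu$ below come from the trick of Angenent [5] and Escher–Simonett [14].

## 2. Notation and two lemmas on holomorphic maps

Functions are $\mathbb C^n$-valued unless called real. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and set
$$\|u\|_\alpha^2=\|u\|^2+\|\Lambda^\alpha u\|^2,\qquad \tau_hu=u(\cdot-h).$$
$BUC$ is the space of bounded uniformly continuous functions. The positive constants $c,C$ may change from line to line.

Recall that $\Lambda u(x)=\frac1\pi\mathrm{PV}\int s^{-2}(u(x)-u(x-s))\,ds$. For $0<\theta<1$, Plancherel's theorem shows that a suitable multiple $d\nu_\theta$ of $|h|^{-1-2\theta}dh$ satisfies
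$$\int_{\mathbb R}\|u-\tau_hu\|^2\,d\nu_\theta(h)=\|\Lambda^\theta u\|^2. \tag{2}$$
The same identity holds with $\|\cdot\|_\alpha$ on both sides.

**Lemma 1.** *Let $E\subset Z$ be a continuous inclusion of complex Banach spaces such that the closed unit ball of $E$ is closed in $Z$. A holomorphic map $F$ into $Z$ that is bounded in $E$ is holomorphic into $E$.*

*Proof.* Suppose $\|F\|_E\le C$ on the ball of radius $\delta$ about $X$. For $u$ of norm less than $\delta$, the $k$-th Taylor term of $F$ at $X$ is
$$\int_0^1F(X+e^{2\pi i\theta}u)\,e^{-2\pi ik\theta}\,d\theta .$$
Its Riemann sums have $E$-norm at most $C$, so it does too. By homogeneity, the Taylor series converges in $E$, uniformly on smaller balls. ∎

In each application below, closedness of the ball is immediate or follows from Fatou's lemma.

**Lemma 2.** *Let $B$ be the open ball of radius $R$ about $0$ in a complex Banach space $E$, and let $P$ be an open subset of a complex Banach space. Let $\mathcal T:B\times P\to E$ be holomorphic with $\|\mathcal T\|_E\le\kappa R$, where $0<\kappa<1$. Then the iterates $g_0=0$, $g_{k+1}=\mathcal T(g_k,p)$ converge to a fixed point that is holomorphic in $p\in P$.*

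*Proof.* Fix $p$. For $|\zeta|<1/\kappa$ define
$$g_0(\zeta)=0,\qquad g_{k+1}(\zeta)=\zeta\,\mathcal T(g_k(\zeta),p).$$
These functions are holomorphic, take values in $B$ and vanish at $\zeta=0$. Since $\mathcal T(\cdot,p)$ is Lipschitz near $0$, induction gives $g_{k+1}(\zeta)-g_k(\zeta)=O(|\zeta|^{k+1})$ as $\zeta\to0$. Schwarz's lemma then yields
$$\|g_{k+1}(\zeta)-g_k(\zeta)\|_E\le2R\,|\kappa\zeta|^{k+1}.$$
At $\zeta=1$ this shows that the iterates, which are holomorphic in $p$, converge uniformly on $P$. The limit has norm at most $\kappa R$, so it lies in $B$ and is a fixed point. ∎

## 3. The linearization in $L^2$

Fix $\rho\in(3/2,2)$ and put $\gamma=\rho-3/2$, so that $H^\rho\subset C^{1+\gamma}$. For large $M$ let
$$\mathcal K=\{X\in H^\rho\text{ real}:\ \|X\|_\rho\le M,\quad d_j+f_j-d_{j+1}-f_{j+1}\ge1/M\ \text{ for }j<n\}.$$
We take $M$ large enough that $0\in\mathcal K$. Since $H^\rho$ functions vanish at infinity, any given point of $\mathcal O_\rho$ lies in $\mathcal K$ for large $M$.

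Let $U_\delta$ be the open $\delta$-neighbourhood of $\mathcal K$ in complex $H^\rho$. It is bounded, convex and translation invariant. For small $\delta$ its real points lie in $\mathcal O_\rho$.

**Proposition 3.** *For small $\delta$, $\Phi$ extends to a bounded holomorphic map from $U=U_\delta$ to $L^2$ that commutes with translations. Its derivative $L(X)$ extends to $H^1$, and $L:U\to\mathcal L(H^1,L^2)$ is bounded and Lipschitz. For each $X\in\mathcal K$ there are $c,C>0$ such that*
$$\operatorname{Re}\langle L(X)u,\Lambda u\rangle\le-c\|\Lambda u\|^2+C\|u\|^2,\qquad u\in H^1. \tag{3}$$

By integration along segments, the Lipschitz bound implies that for all $X,Y,Z\in U$,
$$\|\Phi(X)-\Phi(Y)-L(Z)(X-Y)\|\le C\big(\|X-Z\|_\rho+\|Y-Z\|_\rho\big)\|X-Y\|_1. \tag{4}$$

*Proof of Proposition 3.* We drop the indices $j,k$ when convenient and write
$$q=\frac1{s^2+D^2},\qquad N=sf_j'(x)-D,\qquad K=q+2DNq^2 .$$

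**Step 1: removing $f_k'(x-s)$.** Let $X\in\mathcal O_\rho$. Since $\partial_sD=f_k'(x-s)$, we have for $s\ne0$
$$(s+f_j'(x)D)\,q\,\partial_sD+Nq=\partial_s\Big(\arctan\frac Ds+\frac{f_j'(x)}2\log(s^2+D^2)\Big).$$
Integrate over $\ell<|s|<1/\ell$ and let $\ell\to0$. The boundary terms at infinity cancel. Those at $0$ cancel if $j=k$, and contribute $-\pi\operatorname{sgn}(d_j-d_k)$ otherwise. Hence, with $\operatorname{sgn}0=0$,
$$\Phi_j(X)=\sum_k\sigma_k\Big(\operatorname{sgn}(d_j-d_k)+\frac1\pi\mathrm{PV}\!\int N_{jk}\,q_{jk}\,ds\Big). \tag{5}$$
We use (5) to define $\Phi$ for complex $X$. This formula commutes with translations.

**Step 2: kernel bounds.** Put $w=|s|$ if $j=k$, and $w=1+|s|$ otherwise. For $X\in\mathcal K$ we have $|s\pm iD|\ge\max(|s|,|D|)$, and $|D|\ge1/M-C|s|$ if $j\ne k$. Thus $|s\pm iD|\ge cw$.

Adding a complex $Z$ to $X$ changes $D$ by at most $C\|Z\|_\rho\,w$. So for small $\delta$,
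$$|q|\le Cw^{-2}\qquad\text{on }U_{2\delta}.$$
Letting $s\to0$ with $j=k$ gives $|1+f_j'^2|\ge c$.

Put $A_{jj}=(1+f_j'(x)^2)^{-1}$, and $A_{jk}=0$ for $j\ne k$. Uniformly in $x\in\mathbb R$ and $X\in U_{2\delta}$,
$$\begin{array}{llll}|s|\le1:& Nq=O(|s|^{\gamma-1}),& sq=A/s+O(|s|^{\gamma-1}),& K=A/s^2+O(|s|^{\gamma-2});\\[3pt] |s|\ge1:& Nq=f_j'(x)/s+O(s^{-2}),& sq=1/s+O(s^{-2}),& K=O(s^{-2}).\end{array} \tag{6}$$
For $j=k$, the first line follows from $D=sf_j'(x)+O(|s|^{1+\gamma})$. For $j\ne k$, all three kernels are bounded on $|s|\le1$. The second line follows from $D=O(1)$, which gives $q=s^{-2}+O(s^{-4})$.

**Step 3: the derivative.** The truncated integrals in (5) are holomorphic maps $U_{2\delta}\to BUC$. The terms in $1/s$ cancel by symmetry, so by (6) these maps converge uniformly. Thus $\Phi:U_{2\delta}\to BUC$ is bounded and holomorphic, and we may differentiate under the PV sign.

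The derivative of $Nq$ in the direction $u\in H^\rho$ is
$$sq\,u_j'(x)-K\,(u_j(x)-u_k(x-s)).$$
Therefore
$$(L(X)u)_j=-a_j\Lambda u_j+b_ju_j'+(\mathcal Ru)_j, \tag{7}$$
where
$$a_j=\frac{\sigma_j}{1+f_j'^2},\qquad b_j=\sum_k\frac{\sigma_k}\pi\,\mathrm{PV}\!\int sq_{jk}\,ds,$$
$$(\mathcal Ru)_j=-\sum_k\frac{\sigma_k}\pi\int\Big(K_{jk}-\frac{A_{jk}}{s^2}\Big)\big(u_j(x)-u_k(x-s)\big)\,ds .$$
By (6), the truncations of $b_j$ also converge uniformly. So $a_j$ and $b_j$ are bounded in $BUC$, uniformly in $X$.

In $\mathcal R$, the kernels with $j\ne k$ are $O((1+s^2)^{-1})$. Those with $j=k$ are $O(s^{-2}\min(|s|^\gamma,1))$. Use Minkowski's inequality and the bound $\|u-\tau_su\|\le\min(|s|\,\|u'\|,2\|u\|)$, and split the integrals at $|s|=\ell$. This gives
$$\|\mathcal Ru\|\le C\ell^\gamma\|\Lambda u\|+C\ell^{-1}\|u\|,\qquad 0<\ell\le1. \tag{8}$$

Thus $L$ is bounded in $\mathcal L(H^1,L^2)$ on $U_{2\delta}$. Since $\Phi(0)=0$, the function $\Phi(X)=\int_0^1L(\theta X)X\,d\theta$ is bounded in $L^2$.

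Lemma 1 for the inclusion $L^2\cap BUC\subset BUC$ now shows that $\Phi$ is holomorphic into $L^2$. Its derivative $L$ is then holomorphic into $\mathcal L(H^\rho,L^2)$, and by Lemma 1 again into $\mathcal L(H^1,L^2)$. By Cauchy's estimate, $L$ is Lipschitz on the convex set $U_\delta$.

**Step 4: coercivity.** Let $X\in\mathcal K$. Then $a_j\ge c>0$ and $b_j$ is real. In view of (7) and (8), it suffices to prove the following for real $b\in BUC$, scalar $u\in H^1$ and every $\eta>0$:
$$|\operatorname{Re}\langle bu',\Lambda u\rangle|\le\eta\|\Lambda u\|^2+C_\eta\|u\|^2. \tag{9}$$

By convolution, choose a bounded real $\beta$ with $\|b-\beta\|_\infty\le\eta$ whose Fourier transform is supported in some interval $[-\Xi,\Xi]$. Replacing $b$ by $\beta$ costs at most $\eta\|\Lambda u\|^2$.

Split $\Lambda u=v_++v_-$ into positive and negative frequencies. Then $u'=i(v_+-v_-)$, so
$$\operatorname{Re}\langle\beta u',\Lambda u\rangle=-2\operatorname{Im}\langle\beta v_+,v_-\rangle .$$
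A positive and a negative frequency interact here only if both lie in $[-\Xi,\Xi]$. The right side therefore has modulus at most $2\|\beta\|_\infty\Xi^2\|u\|^2$. This proves (9). ∎

**Corollary 4.** *Let $3/2<r<2$. Then $\Phi:\mathcal O_r\to H^{r-1}$ is continuous, and two solutions with the same initial value coincide on their common interval.*

*Proof.* Take $\rho=r$. Since $L$ is bounded on the convex set $U$,
$$\|\Phi(X)-\tau_h\Phi(X)\|=\|\Phi(X)-\Phi(\tau_hX)\|\le C\|X-\tau_hX\|_1 .$$
By (2) with $\theta=r-1$, the map $\Phi:U\to H^{r-1}$ is bounded. By Lemma 1 it is holomorphic, hence continuous.

Suppose two solutions satisfy $X(t_0)=Y(t_0)=Z$. Choose $M$ with $Z\in\mathcal K$, and put $u=X-Y$. Given $\eta>0$, (4) shows that $\|\partial_tu-L(Z)u\|\le\eta\|u\|_1$ for $t$ near $t_0$. Since $r-1>1/2$, we may differentiate $\|u\|_{1/2}^2$. For small $\eta$, (3) gives
$$\frac12\frac d{dt}\|u\|_{1/2}^2=\operatorname{Re}\langle\partial_tu,u+\Lambda u\rangle\le-\frac c2\|\Lambda u\|^2+C\|u\|_1\|u\|\le C\|u\|^2 .$$
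By Gronwall's inequality, $u=0$ for a short time after $t_0$. Uniqueness follows by continuity. ∎

## 4. The main estimate

Fix $r\in(3/2,2)$ and $X_0\in\mathcal O_r$. Choose $\rho\in(3/2,r)$ and $M$ with $X_0\in\mathcal K$. For $m>0$ and $\lambda,\mu\in\mathbb C$ put
$$G(Y)=m\Lambda Y+\lambda\Phi(Y)+\mu Y' .$$
Equation (1) corresponds to $(\lambda,\mu)=(1,0)$. Other values are needed only for part (ii) of the Theorem.

**Proposition 5.** *There are $m,\delta_0,C>0$ and $\kappa\in(0,1)$ such that*
$$\|G(Y)\|_{r-1/2}\le\kappa m\|\Lambda^{r+1/2}Y\|+C$$
*whenever $Y\in H^{r+1/2}$, $\|Y-X_0\|_r<\delta_0$ and $|\lambda-1|+|\mu|<\delta_0$.*

*Proof.* Expand the square and use (3):
$$\|m\Lambda u+L(X_0)u\|^2\le(m^2-2cm+C_0)\|\Lambda u\|^2+C_m\|u\|^2 .$$
Here $c$ and $C_0$ do not depend on $m$. Fix $m$ with $2cm>C_0$, so that the first coefficient is less than $m^2$.

Put $Q(Y)=m\Lambda+\lambda L(Y)+\mu\partial_x$. For small $\delta_0$ we have $Y\in U$, and by continuity of $L$ there is $\kappa_0\in(0,1)$ with
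$$\|Q(Y)u\|\le\kappa_0m\|\Lambda u\|+C\|u\|,\qquad u\in H^1. \tag{10}$$

We now use translation invariance. Apply (4) to the pair $Y,\tau_hY$ with $Z=Y$, divide by $h$ and let $h\to0$. Since $Y\in H^2$, this gives $\Phi(Y)'=L(Y)Y'$, that is, $G(Y)'=Q(Y)Y'$. The same identity holds for $\tau_hY\in U$. Subtracting the two,
$$G(Y)'-\tau_hG(Y)'=Q(Y)(Y'-\tau_hY')+\lambda\big(L(Y)-L(\tau_hY)\big)\tau_hY' .$$
By (10) and the Lipschitz bound for $L$,
$$\|G(Y)'-\tau_hG(Y)'\|\le\kappa_0m\|\Lambda(Y'-\tau_hY')\|+C\|Y'-\tau_hY'\|+C\|Y-\tau_hY\|_\rho\|Y\|_2 .$$
Put $\varepsilon=r-3/2$ and take the norm in $L^2(d\nu_\varepsilon(h))$. By (2),
$$\|\Lambda^{r-1/2}G(Y)\|\le\kappa_0m\|\Lambda^{r+1/2}Y\|+C\|Y\|_r+C\|Y\|_{\rho+\varepsilon}\|Y\|_2 .$$

The Sobolev exponents $\rho+\varepsilon$ and $2$ lie between $r$ and $\rho+\frac12$, and their sum is $r+(\rho+\frac12)$. Also $\|Y\|_r$ is bounded and $\rho<r$. Hölder's inequality on the Fourier side therefore gives, for every $\eta>0$,
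$$\|Y\|_{\rho+\varepsilon}\|Y\|_2\le C\|Y\|_r\|Y\|_{\rho+1/2}\le\eta\|\Lambda^{r+1/2}Y\|+C_\eta .$$
Finally, $\|G(Y)\|\le C$. For small $\eta$ the claim follows with $\kappa=(1+\kappa_0)/2$. ∎

## 5. Local existence

**Proposition 6.** *There are $T>0$, a neighbourhood $P$ of $(X_0,1,0)$ in $H^r\times\mathbb C^2$, and a holomorphic map*
$$P\ni(Y_0,\lambda,\mu)\longmapsto Y\in C([0,T],H^r)$$
*such that*
$$\partial_tY=\lambda\Phi(Y)+\mu Y',\qquad Y(0)=Y_0. \tag{11}$$
*For real $(Y_0,\lambda,\mu)$ we have $Y\in C([0,T],\mathcal O_r)\cap C^1([0,T],H^{r-1})$.*

*Proof.* Let $T\le1$ and $E=L^2(0,T;H^{r-1/2})$. The constants below do not depend on $T$.

**The linear equation.** For $Y_0\in H^r$ and $g\in E$ let
$$S(Y_0,g)(t)=e^{-tm\Lambda}Y_0+\int_0^te^{-(t-t')m\Lambda}g(t')\,dt' .$$
The Fourier transform of $Y=S(Y_0,g)$ solves $\partial_t\hat Y+m|\xi|\hat Y=\hat g$. Take the squared modulus, drop $|\partial_t\hat Y|^2$ and integrate in time:
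$$m|\xi|\,|\hat Y(t)|^2+\int_0^tm^2\xi^2|\hat Y|^2\,dt'\le m|\xi|\,|\hat Y_0|^2+\int_0^t|\hat g|^2\,dt' .$$
Multiply by $|\xi|^{2r-1}$ and integrate in $\xi$. For low frequencies use $|\hat Y(t)|\le|\hat Y_0|+\int_0^T|\hat g|\,dt'$. By dominated convergence $Y\in C([0,T],H^r)$, and
$$\sup_{t\le T}\|Y(t)\|_r\le C\big(\|Y_0\|_r+\|g\|_E\big),\qquad m\|\Lambda^{r+1/2}Y\|_{L^2_{t,x}}\le\|g\|_E+C\|Y_0\|_r. \tag{12}$$
The coefficient of $\|g\|_E$ in the second inequality is exactly $1$.

In particular, $Y^*=S(X_0,0)$ satisfies
$$\omega(T):=\sup_{t\le T}\|Y^*(t)-X_0\|_r+m\|\Lambda^{r+1/2}Y^*\|_{L^2(0,T;L^2)}+\sqrt T\longrightarrow0\qquad(T\to0).$$

**The fixed point.** Let $P$ be the set of $p=(Y_0,\lambda,\mu)$ with
$$\|Y_0-X_0\|_r+|\lambda-1|+|\mu|<\delta_1,$$
where $\delta_1\le\delta_0$. For $p\in P$ and $\|g\|_E<R$ put
$$Y=S(Y_0,g)=Y^*+S(Y_0-X_0,g),\qquad \mathcal T(g,p)=G(Y).$$
First fix $R$ small, and then take $\delta_1$ and $T$ small. By (12),
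$$\sup_{t\le T}\|Y(t)-X_0\|_r\le C(R+\delta_1)+\omega(T)<\delta_0 .$$
So Proposition 5 applies for almost every $t$. Together with (12) it gives
$$\|\mathcal T(g,p)\|_E\le\kappa R+C(\delta_1+\omega(T))\le\frac{1+\kappa}2\,R .$$

The map $S$ is bounded and linear into $C([0,T],H^r)$. By (4), $\mathcal T$ is therefore complex Fréchet differentiable into $L^2(0,T;L^2)$. By Lemma 1 it is holomorphic into $E$. Lemma 2 gives a fixed point $g(p)$ that is holomorphic in $p$. Then $Y=S(Y_0,g(p))$ satisfies $\partial_tY+m\Lambda Y=G(Y)$, which is (11).

For real $p$ all iterates are real. So $Y(t)$ is a real point of $U\cap H^r$, and lies in $\mathcal O_r$. By Corollary 4, the right side of (11) is continuous in $H^{r-1}$. Hence $Y\in C^1([0,T],H^{r-1})$. ∎

## 6. Proof of the Theorem

Proposition 6 with $(\lambda,\mu)=(1,0)$ gives local solutions. By Corollary 4 they glue to a unique maximal solution $X$ on an interval $[0,T^+)$.

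**(i)** Let $T<T^+$. Cover the compact set $X([0,T])$ by finitely many neighbourhoods of data given by Proposition 6. Choose an integer $J$ such that $T/J$ is below all the corresponding existence times. Near each point $X(jT/J)$, $0\le j<J$, the map from data to solutions in $C([0,T/J],H^r)$ is real-analytic. Applying these $J$ maps in succession proves (i).

**(ii)** Let $0<t_0<T^+$, and apply Proposition 6 with $X(t_0)$ in place of $X_0$. Take $\Delta\in(0,\min(T,t_0))$ so small that $Y_0=X(t_0-\Delta)$ satisfies $(Y_0,1,0)\in P$. Let $Y_{\lambda,\mu}$ be the resulting solution of (11).

For real $(\lambda,\mu)$ near $(1,0)$, the function
$$(t,x)\longmapsto Y_{\lambda,\mu}(t/\lambda,\ x-\mu t/\lambda)$$
is a solution of (1) on $[0,\lambda T]$ with initial value $X(t_0-\Delta)$. By uniqueness it equals $X(t_0-\Delta+t,x)$. At $t=\lambda\Delta$ this reads
$$X\big(t_0+(\lambda-1)\Delta,\ \cdot+\mu\Delta\big)=Y_{\lambda,\mu}(\Delta).$$
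The right side is analytic in $(\lambda,\mu)$ with values in $H^r$. So the map $(t,h)\mapsto X(t,\cdot+h)\in H^r$ is real-analytic near $(t_0,0)$.

Evaluating this map at a point $x_0$ shows that $X$ is real-analytic near $(t_0,x_0)$. Differentiating it $k$ times in $h$ at $h=0$ shows that $t\mapsto\partial_x^kX(t)\in H^r$ is real-analytic near $t_0$. This proves (ii).

**(iii)** Suppose that $T^+<\infty$ and both alternatives fail. Fix $\rho\in(3/2,r)$. The vertical gap between two graphs is at least their distance. So for some $M$ we have $X(t)\in\mathcal K$ for all $t$ near $T^+$.

By Proposition 3, $\partial_tX$ is then bounded in $L^2$, so $X(t)$ converges in $L^2$ as $t\to T^+$. Since $X(t)$ is bounded in $H^r$, it also converges in $H^\rho$. The limit $X_*$ lies in $\mathcal K\subset\mathcal O_\rho$.

Everything proved so far holds with $\rho$ in place of $r$. Apply Proposition 6 in $H^\rho$ at $X_*$. For $t_1$ close to $T^+$, it gives an $H^\rho$ solution starting from $X(t_1)$ on an interval $[t_1,t_1+T]$ with $t_1+T>T^+$. By uniqueness in $H^\rho$, this solution agrees with $X$ on $[t_1,T^+)$. By (ii), it is smooth with values in $H^r$ for $t>t_1$. It therefore extends $X$ beyond $T^+$, which contradicts maximality. ∎
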